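\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\title{A single-exponential approximation scheme for\\
the weighted Euclidean Minimum Latency Problem,\\
with optimal exponent in every dimension $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The weighted Minimum Latency Problem asks for a route from a depot that
minimizes the weighted sum of the customers' arrival times. For every fixed
dimension $d\ge2$, we give a randomized $(1+\eps)$-approximation for the
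Euclidean problem that runs in time
$2^{O(\eps^{-\kappa}\log^2(1/\eps))}n^{1+o(1)}$, where
$\kappa=\max\{2,d-\frac12\}$. A deterministic version has the same
dependence on $\eps$. The previous efficient scheme is doubly exponential in
$1/\eps^2$. We also show that, under the Almost Exponential Time Hypothesis,
$\kappa$ cannot be replaced by any number below $d-\frac12$. Thus the
exponent is optimal for every $d\ge3$, and in every dimension $d\ge2$ minimum
latency needs a larger exponent than the traveling salesman problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the weighted Minimum Latency Problem (MLP), or Traveling
Repairman Problem, has a root and $n$ customers with weights $w_v$. A route
leaves the root at unit speed and costs $\sum_vw_vC_v$, where $C_v$ is the
time at which it reaches $v$. We study instances in Euclidean space of fixed
dimension $d\ge2$.

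The first approximation scheme, by Arora and Karakostas~\cite{AK}, takes
quasi-polynomial time. Sitters~\cite{Sitters} achieved
$n^{\operatorname{poly}(1/\eps)}$ in the plane. Skachkov and Dorn~\cite{SD}
recently obtained a deterministic scheme with running time
$f_d(\eps)n^{O_d(1)}$ and ruled out a fully polynomial scheme unless
$\mathrm P=\mathrm{NP}$. Their parameters give
$f_d(\eps)=2^{2^{O(\eps^{-2})}}$ and a polynomial of degree at least $2d+2$.
For Euclidean TSP, Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}
achieve $2^{O(\eps^{-(d-1)})}n\log n$, and one might expect the same exponent
$d-1$ for latency. Our results show that, for $d\ge3$, the right exponent is
$d-\frac12$.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and put $\kappa=\max\{2,d-\frac12\}$. For $0<\eps\le1/2$, a
randomized algorithm for weighted Euclidean MLP in $\R^d$ returns, with
probability at least $2/3$, a route of cost at most $(1+\eps)\OPT$ using
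\[
 2^{O(\eps^{-\kappa}\log^2(1/\eps))}\,n^{1+o(1)}
\]
arithmetic operations. A deterministic algorithm does so with
$n^{2d+1+o(1)}$ in place of $n^{1+o(1)}$. The $o(1)$ terms do not depend
on $\eps$.
\end{theorem}

Algorithms for 3-SAT with running time $2^{o(N)}$ have recently been
announced (see~\cite{SH}), so we do not assume ETH. We use \emph{Almost ETH},
in the form stated in~\cite{KM}, where it is attributed to Manurangsi: for no
$\gamma>0$ can 3-SAT with $N$ variables and $O(N)$ clauses be decided in time
$O(2^{N^{1-\gamma}})$. The announced algorithms do not contradict it. For
randomized schemes, the hypothesis is understood to cover randomized
algorithms.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$. A 3-CNF formula with $N$ clauses can be converted in polynomial
time into an MLP instance in $\R^d$ and a number $\eps$ with
$\eps^{-(d-1/2)}\le N\log^{O(1)}N$, such that the cost of any
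$(1+\eps)$-approximate route decides satisfiability. The customers have unit
weights and integer, not necessarily distinct, locations. Hence, under Almost
ETH, no approximation scheme runs in time $2^{O(\eps^{-\alpha})}$ times a
polynomial in the input length, for any $\alpha<d-\frac12$.
\end{theorem}

The two exponents agree for $d\ge3$. In the plane we do not determine the
optimal exponent: the theorems place it between $3/2$ and $2$.

\subsection{Proof overview: three transformations}

A \emph{run} of a route in a box is a maximal sequence of consecutive
customers in that box. Our dynamic program finds a nearly best route among
those with few runs in every box of a dissection. Three transformations show
that about $\eps^{-\kappa}$ runs suffice. The last two occur only in the
analysis.

\paragraph{1. Split the instance into short phases.}
Phases were introduced by Sitters~\cite{Sitters}. As in~\cite{SD}, we assign
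customers to phases using a constant-factor approximation. We let each phase
pay for the delay that it causes to later ones. A phase then needs only
$O(1/\eps)$ doublings of time.

\paragraph{2. Leave few blocks in each region.}
Following~\cite{AK,Sitters}, we divide the route into blocks whose internal
order hardly matters. There are about $1/\eps$ blocks per doubling of time,
and all of them might be dense in the same region. We detach the nearly closed
loops of the route and merge nearby loops that have similar visiting times and
similar weight per length. The loss is the product of the two discrepancies,
so both may be as large as $\sqrt\eps$. This leaves $O(\eps^{-1/2})$ dense
blocks in each region.

\paragraph{3. Reduce the number of runs.}
Patching, as in Arora's scheme~\cite{Arora}, leaves $O(\eps^{1-d})$ runs per
dense block. We charge its cost to the distances between crossings, an idea
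from~\cite{KNW}. The rest of the route is short, and a well-chosen cut meets
it about $\eps^{-2}$ times. As in Bartal, Gottlieb and
Krauthgamer~\cite{BGK}, the dynamic program selects each cut from a few random
candidates.

\medskip
Sections~\ref{sec:phases}--\ref{sec:runs} carry out these steps.
Sections~\ref{sec:rounding}--\ref{sec:complete} give the algorithm, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Model and closed tours}\label{sec:model}

Let $r$ be the root and $V$ the set of customers. Coordinates and weights are
rational. We may assume that all weights are positive and that no customer is
at $r$. Write $F(\pi)$ for the cost of an order $\pi$. Shortcutting turns any
walk into an order of no greater cost. Let $C_v^*$ be the arrival times on a
fixed optimal route.

We count arithmetic operations, comparisons and evaluations of
$\lfloor\log_2x\rfloor$. Distances are needed only approximately and are found
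by bisection. All numbers have bit length polynomial in the input length and
$1/\eps$. Hidden constants depend only on $d$. Until Section~\ref{sec:lower}
we assume that $1/\eps$ is a power of four, and we prove the ratio
$1+O(\eps)$.

A \emph{tour} starts and ends at $r$. For a \emph{terminal weight} $U\ge0$,
put
\[
 G(\pi)=G_U(\pi)=F(\pi)+U\len(\pi).
\]
We regard the two ends of a tour as extra customers at $r$, of weights $0$ and
$U$. Then $G$ is the ordinary latency cost.

A \emph{rounded instance} has integer parameters $L\ge1$ and
$2\le\Delta=O(2^{1/\eps}L)$. Its root lies in $\{0,\dots,\Delta-1\}^d$, and it
has at most $L$ customers, at distinct points of this set. All weights are
positive integers, and
\[
 U\ge L,\qquad W:=U+\sum_vw_v\le\Delta .
\]

\section{Transformation 1: short phases}\label{sec:phases}

We use two known algorithms. A set of $n$ points in $\R^d$ has a $2$-spanner
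with $O(n)$ edges, computable in time $O(n\log n)$~\cite{CK}. In a graph with
$m$ edges and $\beta$-bit edge lengths and vertex penalties, one can find in
time $O(\beta m\log n)$ a tree whose length plus omitted penalties is at most
twice the minimum. The latter is the algorithm of Goemans and
Williamson~\cite{GW}, as implemented by Hegde, Indyk and Schmidt~\cite{HIS}.
The next lemma is a fast form of the doubling argument of Blum et
al.~\cite{Blum}.

\begin{lemma}\label{lem:estimate}
With $n\log^{O(1)}n$ operations we can compute numbers $D_v>0$ such that
$\sum_vw_vD_v=O(\OPT)$ and, for every $t$, the customers with $D_v\le t$ lie
on a tour of length $O(t)$.
\end{lemma}
\begin{proof}
Let $\omega(t)$ be the weight of the customers with $C_v^*>t$. For each
$t\in2^{\mathbb Z}$ we construct a set $S_t$ that has a tour of length $O(t)$
and omits weight $O(\omega(t))$. Then we let $D_v$ be the least $t$ with
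$v\in S_t$. The tour lengths form a geometric series, and
\[
 \sum_vw_vD_v\le\sum_t2t\,w(V\setminus S_t)
 =O\Bigl(\sum_tt\,\omega(t)\Bigr)=O(\OPT).
\]

Include in $S_t$ all customers within distance $t/n$ of $r$, and omit those
farther than $t$. Let $V_t$ be the set of remaining customers. Each customer
belongs to $O(\log n)$ of these sets, and we process only the nonempty ones.
Let $\omega'$ be the contribution of $V_t$ to $\omega(t)$.

For a guess $g$, run the tree algorithm on a spanner of $V_t\cup\{r\}$ with
penalties $tw_v/g$. Beforehand, round lengths and penalties up to multiples of
$t/n$, cap the penalties at $11t$, and give $r$ the penalty $11t$. Call $g$
successful if the returned value is at most $10t$. The tree then contains $r$,
has length at most $10t$, and omits weight at most $10g$. Every $g\ge\omega'$
is successful, because the optimal route up to time $t$ gives a solution of
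value at most $5t$.

Use binary search on the sorted guesses $2^iw_v$, where $v\in V_t$ and
$-4\le i\le\log_2n+1$. The largest guess succeeds. If the smallest succeeds,
nothing is omitted. Otherwise we find a successful $g$ whose predecessor
fails. That predecessor is below $\omega'$, and some guess lies in
$[\omega',2\omega']$, so $g\le2\omega'$. Add the customers of the resulting
tree to $S_t$.
\end{proof}

Put $M=1/\eps$. A partition index $p\in\{0,\dots,M-1\}$ defines thresholds
$t_i=2^{p+iM}$ for $i\in\mathbb Z$. \emph{Phase $i$} consists of the customers
with $t_i\le D_v<t_{i+1}$. Let $W_i$ be the weight of all customers with
$D_v\ge t_i$, and give phase $i$ the terminal weight $W_{i+1}$. If $\pi_i$ are
tours of the nonempty phases, their concatenation costs at most
$\sum_iG(\pi_i)$.

\begin{lemma}\label{lem:phases}
For some $p$, the nonempty phases have tours $\pi_i^*$ of length $O(t_{i+1})$
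with
\[
 \sum_iG(\pi_i^*)\le(1+O(\eps))\OPT,\qquad \sum_iW_it_i=O(\eps)\OPT .
\]
\end{lemma}
\begin{proof}
Let $Y_p=\sum_vw_v\sum_{i:\,t_i\le\max\{C_v^*,D_v\}}t_i$. Each power of two is
a threshold for exactly one $p$, so $\sum_pY_p=O(\OPT)$. Choose $p$ with
$Y_p=O(\eps)\OPT$. Clearly $\sum_{i\in\mathbb Z}W_it_i\le Y_p$.

To form $\pi_i^*$, follow the optimal route until time $t_{i+1}$, return to
$r$, follow the tour of Lemma~\ref{lem:estimate} for $t_{i+1}$, and shortcut
to phase $i$. A customer with $C_v^*\le t_{i+1}$ is reached by time $C_v^*$.
Any other customer is reached by time $O(t_{i+1})$, and $w_vt_{i+1}$ is a term
of $Y_p$. The terminal weights contribute
$O(\sum_iW_{i+1}t_{i+1})=O(Y_p)$.
\end{proof}

\section{Transformation 2: few blocks in each region}\label{sec:blocks}

In this section and the next, fix a rounded instance and a tour $\pi^*$ of
length at most $\Delta$. Put $Z=G(\pi^*)+WL$.

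\subsection{Epochs}

Imagine that the weight of each customer is served continuously while the
clock is stopped. We may thus cut the tour in the middle of a service and
split that weight into shares. Let $t$ be $L$ plus the distance traveled, and
let $a$ be the unserved weight, including $U$. Start a new \emph{epoch} as
soon as $t$ has doubled or $a$ has halved since the current epoch began. There
are $O(1/\eps)$ epochs. Let $T_e$ and $A_e$ be the values of $t$ and $a$ at
the start of epoch $e$. Then
\begin{equation}\label{eq:epochs}
 \sum_eT_eA_e\le5Z,\qquad T_eA_{e+j}\le2^{-j/2}Z\quad(j\ge0).
\end{equation}
Indeed, $ta\le Z$ at all times. Every epoch but the last contributes at least
$T_eA_e/2$ to one of $\int a\,dt$ and $\int t\,|da|$, and both integrals are
at most $Z$. This gives the first bound. The ratio $T_e/A_e$ at least doubles
from one epoch to the next, so
$(T_eA_{e+j})^2\le2^{-j}(T_eA_e)(T_{e+j}A_{e+j})$.

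\subsection{Merging loops}

Consider a list of items $X$ with \emph{sizes} $\sigma_X\ge0$ and
\emph{slopes} $\rho_X$. The \emph{position} $u_X$ is $\sigma_X/2$ plus the
total size of the preceding items. Put
\[
 \Psi=\sum_X\sigma_X\rho_Xu_X .
\]
To \emph{merge} two items, replace them by a single item at the place of
either one. Its size is their total size, and its slope is their size-weighted
mean slope. The following is the exchange argument behind Smith's scheduling
rule.

\begin{lemma}\label{lem:merge}
If $X$ precedes $Y$ and $\rho_X\le\rho_Y$, then one of the two ways to merge
them does not increase $\Psi$.
\end{lemma}
\begin{proof}
Let the items between them have total size $\sigma$ and mean slope $\rho$.
Moving $X$ next to $Y$ changes $\Psi$ by $\sigma_X\sigma(\rho_X-\rho)$. Moving
$Y$ next to $X$ changes it by $\sigma_Y\sigma(\rho-\rho_Y)$. One of these is
nonpositive. Merging the two neighbors then changes $\Psi$ by
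$\sigma_X\sigma_Y(\rho_X-\rho_Y)/2\le0$.
\end{proof}

A \emph{block family} is a sequence of polygonal walks, the \emph{blocks},
whose concatenation is a closed walk from $r$. The weight of each customer is
divided into shares, and each share is assigned to a block that visits the
customer.

\begin{lemma}\label{lem:blocks}
There is a block family with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Each epoch $e$ is replaced by $O(1/\eps)$ consecutive blocks. Together
they traverse the part of $\pi^*$ in that epoch once, as \emph{old} segments,
and use $O(\eps T_e)$ \emph{new} segments of total length $O(\eps T_e)$.
\item Let $B\subset\R^d$ have diameter at most $s$, where $s\ge1$. In each
epoch, the part of $\pi^*$ inside $B$ is covered by $O(\eps^{-1/2})$ blocks,
called \emph{dense for $B$}, together with $O(1/\eps)$ subwalks of $\pi^*$ of
length at most $s/\eps$ each.
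\item Replace each block by any walk, possibly with waiting, that has the same
endpoints and a marked visit for each assigned share. Suppose that the
increases in duration in epoch $e$ sum to at most $x_e$. After reversing some
of the closed blocks, the cost of serving all shares at their marked visits,
with the terminal weight, is at most
$G(\pi^*)+O(\eps Z)+\sum_eA_ex_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat each epoch separately. Give a piece of length $\ell$ and weight $q$
the size $\sigma=\ell/T_e+q/A_e$ and the slope $q/(A_e\sigma)\in[0,1]$. The
epoch has size at most $2$. Cut it into at most $2/\eps$ \emph{stretches} of
size at most $\eps$.

Call a subwalk of a stretch \emph{nearly closed} if it has length
$\ell\ge1/\eps$ and its ends are within distance $\eps\ell$. In each stretch,
repeatedly select a longest nearly closed subwalk that is internally disjoint
from those selected before. Call the selected subwalks \emph{loops}. Two loops
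of the epoch, of lengths $\ell$ and $\ell'$, are \emph{close} if their
distance as point sets is at most $\eps\min\{\ell,\ell'\}$.

The loops and the remaining pieces of the stretches form a list of items. A
\emph{cluster} is a loop or an item obtained by merging loops. Put
$\delta=\sqrt\eps$. We change the list in three rounds.

\emph{Round 1.} While two clusters contain a pair of close loops and the
earlier cluster has slope at most that of the later, merge them by
Lemma~\ref{lem:merge}. This does not increase $\Psi$.

\emph{Round 2.} Give each item the permanent label
$(\lfloor u_X/\delta\rfloor,\lfloor\rho_X/\delta\rfloor)$. While two clusters
with the same label contain a pair of close loops, merge them. Choose the
place by applying Lemma~\ref{lem:merge} to the rounded slopes
$\tilde\rho_X=\delta\lfloor\rho_X/\delta\rfloor$. The corresponding sum
$\tilde\Psi$ does not increase. The items with a given first label are
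consecutive, and if there are at least two of them, their total size is at
most $2\delta$. A merge rearranges only these items. Hence every item ends in
an item whose position is within $2\delta$ of its own position at the start of
the round. Since $\Psi-\tilde\Psi=\sum_X\sigma_X(\rho_X-\tilde\rho_X)u_X$, the
round increases $\Psi$ by at most $2\cdot\delta\cdot2\delta=4\eps$.

\emph{Round 3.} Every item of size greater than $\eps$ is a cluster. Make it a
\emph{large} block. Group the other items consecutively into $O(1/\eps)$
\emph{small} blocks of size at most $2\eps$, with a possibly empty small block
on each side of every large block. Treating each block as one item changes
$\Psi$ by $O(\eps)$.

We now turn the blocks into walks. For each loop, add two copies of the
segment between its ends. One copy closes the loop. The other replaces the
loop in $\pi^*$ and is put in a small block. For each merge, add two copies of
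a shortest segment between the two close loops. A cluster is now a connected
Eulerian graph. Traverse it from the initial point of the loop whose place it
occupies. The merges form a forest on the loops, so they can be charged to
distinct incident loops. A loop of length $\ell\ge1/\eps$ thus pays for at
most four segments, each of length at most $\eps\ell$. This proves~(a).

For (b), call a loop \emph{long} if its length is at least $s/\eps$. Suppose
that a stretch is in $B$ at two moments that belong to no long loop and are at
least $s/\eps$ apart. The subwalk between them is nearly closed. By the
selection rule it overlaps a loop that is at least as long. That loop contains
one of the two moments, a contradiction. So one subwalk of length at most
$s/\eps$ per stretch covers everything in $B$ outside the long loops.

The long loops that meet $B$ are pairwise close. After Round~1, the slopes of
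their clusters therefore decrease along the list, while their positions
increase. These clusters receive at most $3/\delta+1$ different labels, and
Round~2 merges those with equal labels. Each resulting cluster lies in a
single block. This proves~(b).

For (c), let $\ell_i$ and $q_i$ be the old length and the weight of the $i$th
item, taken over all epochs, and put
\[
 J=U\sum_i\ell_i+\sum_{i<j}\ell_iq_j+\tfrac12\sum_i\ell_iq_i .
\]
Items of size $O(\eps)$ in epoch $e$ contribute $O(\eps T_eA_e)$ to
$\sum_i\ell_iq_i$. So initially $J\le G(\pi^*)+O(\eps Z)$, by
\eqref{eq:epochs}. If epoch $e$ has total weight $q$, its internal terms in
the last two sums add up to $T_eA_e(\Psi-\frac12(q/A_e)^2)$. The rest of $J$
depends only on the totals of the epochs. The bound on $J$ therefore holds for
the final blocks too.

The sum $J$ charges each share at the midpoint of its block. The replacement
of a large block is closed, so in one of its two directions the weighted mean
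of its marked times is at most the midpoint. Charging the small blocks at
their ends adds $O(\eps Z)$. Finally, each unit of new length or added
duration in epoch $e$ delays weight at most $A_e$.
\end{proof}

\section{Transformation 3: few runs in each box}\label{sec:runs}

\subsection{Dissections and good cuts}

A \emph{box} $B$ is a product of $d$ intervals of integers. Its \emph{size}
$s(B)$ is the largest cardinality of these intervals. Suppose that
$s=s(B)\ge2$ and that the first longest interval is $\{a,\dots,a+s-1\}$, in
coordinate $k$. The \emph{slot} of $B$ is the first largest interval of the
form $\{j2^i,\dots,(j+1)2^i-1\}$ inside $[a+s/3,a+2s/3]$. It has at least
$s/24$ elements. A \emph{cut} at an element $c$ of the slot splits $B$ into
the children given by $x_k<c$ and $x_k\ge c$.

A \emph{dissection} cuts $\{0,\dots,\Delta-1\}^d$ recursively into single
points. All sides of each of its boxes $B$ are at least $s(B)/3$, and $d$
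successive cuts reduce the size to at most $2s(B)/3$. Let
$h=\Theta(\log\Delta)$ be an integer bound on the depth, and set
\[
 \Pi=h/\eps,\qquad \lambda=\lceil c_d\log\Pi\rceil,
\]
where $c_d$ is a sufficiently large constant.

For the analysis, fix the blocks of Lemma~\ref{lem:blocks} and a generic
$\xi\in(1/4,3/4)^d$. Identify $\{a,\dots,a'-1\}$ in coordinate $k$ with
$[a-\xi_k,a'-\xi_k]$. Boxes become solid, and their cuts and faces lie in the
\emph{grid hyperplanes} $x_k\in\mathbb Z-\xi_k$. By genericity, no vertex of a
block lies on a grid hyperplane, and no point of a block lies on two.

A \emph{crossing} is a passage of a block through a grid hyperplane. Its
\emph{type} is old or new, according to its segment. Since $\pi^*$ has integer
vertices, a subwalk of length $\ell$ has $O(\ell+1)$ crossings. Thus there are
$O(T_e)$ old crossings up to the end of epoch $e$. By
Lemma~\ref{lem:blocks}(a), epoch $e$ has $O(\eps T_e)$ new crossings.

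Let $e(B)$ be the first epoch by whose end more than $s(B)$ old crossings have
occurred in $B$, or $\infty$ if there is none. A block of epoch $e$ is
\emph{late for $B$} if $e\ge e(B)+\lambda$. It is \emph{heavy for $B$} if
$e(B)\le e<e(B)+\lambda$ and it is dense for $B$. The old crossings in $B$ of
all other blocks are \emph{light for $B$}. By Lemma~\ref{lem:blocks}(b), there
are $O(\lambda\eps^{-1/2})$ heavy blocks and $O(\lambda\eps^{-2}s(B))$ light
crossings. Hence at least half of the cuts in the slot contain only
$O(\lambda\eps^{-2})$ light crossings. Call these cuts \emph{good}.

\subsection{Patching}

Given a dissection, define $G^+(\pi)$ like $G(\pi)$, but lengthen each edge by
$5d\,s(B)/\Pi$ if its ends are separated by the cut of $B$.

\begin{lemma}\label{lem:runs}
Consider a random dissection that uses only good cuts. Suppose that, given the
cuts of its ancestors, each box $B$ takes any particular cut with probability
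$O(1/s(B))$. Then there is a tour $\pi$, depending on the dissection, with at
most $b=O(\lambda\eps^{-\kappa})$ runs in every box and
\[
 G^+(\pi)\le G(\pi^*)+Y,\qquad Y\ge0,\qquad \E Y=O(\eps Z).
\]
\end{lemma}
\begin{proof}
Say that $B$ has \emph{scale} $z$ if $z$ is the power of two with
$z\le s(B)<2z$. Fix a crossing $x$ of a hyperplane $H$. In any dissection,
$O(1)$ boxes of scale $z$ come within distance $O(z)$ of $x$. The expected
number of these that are cut along $H$ is therefore $O(1/z)$. Every interior
face lies in the cut of an ancestor. Summing over scales gives two facts.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The unique box whose cut contains $x$ has expected size $O(h)$.
\item The expected number of boxes of scale $z$ that have a face in $H$ within
distance $O(z)$ of $x$ is $O(1/z)$.
\end{enumerate}

\emph{Exchanges.} Split each block at its crossings into \emph{arcs}, each
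lying in a unit box. Join the two arc ends at each crossing by a \emph{link}
of length zero. We will change only the links. Each block remains a walk with
the same endpoints that uses all its arcs, and each link remains a segment
between two arc ends on the same cut. An \emph{exit} of $B$ is an end of an
arc in $B$ that is linked to an arc outside $B$. Its cut belongs to a proper
ancestor of $B$, so it lies on a face of $B$.

Take three exits of one block on one face of $B$. Two of them, $x$ and $x'$,
have links $xy$ and $x'y'$ that both leave $B$ or both enter it. Replace these
links by $xx'$ and $yy'$, reversing the part of the block between them. This
\emph{exchange} removes two exits of $B$ and adds length at most
$2\|x-x'\|$. It creates no exit of a box contained in $B$ or disjoint from
$B$, since any of the four ends that belongs to such a box was already an exit
of it.

We process the boxes from the leaves upward, so a processed box never gains an
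exit. For a box $B$ of scale $z$, we apply the following two steps to each
face and each block.

\emph{Step 1.} Put $\theta=\eps$ for the old type and $\theta=1$ for the new
type. Group the exits on the face by type and by the dyadic cube of side
$\theta z$, within the hyperplane, that contains them. There are
$O(\eps^{1-d})$ old groups and $O(1)$ new groups. We reduce each group to at
most two exits.

For a crossing $x$, let $\phi(x)\in[0,\infty]$ be the infimum of the sides of
the dyadic cubes in its hyperplane that contain both $x$ and an earlier
crossing of the same block and type. Here we use the original order of the
block, so $\phi$ does not depend on the dissection. In the cube of a group,
every such crossing but the first has $\phi(x)\le\theta z$ and is within
$\sqrt d\,\phi(x)$ of an earlier one in that cube. Doubling the resulting tree
gives a path through the group of length $O(\sum\phi(x))$, summed over these
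crossings. Scan the exits along this path, and make an exchange whenever three
scanned exits remain. Each edge of the path lies between at most two exchanged
pairs, so the added length is $O(\sum\phi(x))$.

By (ii), the expected total charge to a crossing $x$ is
$\sum_{z\ge\phi(x)/\theta}O(\phi(x)/z)=O(\theta)$. Thus Step~1 adds expected
length $O(\eps T_e)$ to epoch $e$.

\emph{Step 2.} Let the face lie in the cut of $B'$. If the block is late for
$B'$, make further exchanges until it has at most two exits on the face. This
adds $O(s(B))$ per exit.

First consider boxes with $s(B)\le s(B')/\Pi$. Over all of them, a crossing on
the cut of $B'$ is charged $O(s(B')/\Pi)$, by a geometric sum. By (i), this is
$O(\eps)$ in expectation, which again gives $O(\eps T_e)$ for epoch $e$.

Only $O(\Pi^d)$ other boxes $B$ lie below $B'$. After Step~1, each of the
$O(\eps^{-2})$ blocks has $O(\eps^{1-d})$ exits on each of their faces. Their
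total contribution to the sum $\sum_eA_ex_e$ of Lemma~\ref{lem:blocks}(c) is
therefore at most $\Pi^{O(1)}s(B')A_{e(B')+\lambda}$. A box with $e(B')=e$
contains more than $s(B')$ of the $O(T_e)$ old crossings made by the end of
epoch $e$, and each crossing lies in $O(h)$ boxes. So the sizes of these boxes
sum to $O(hT_e)$. By \eqref{eq:epochs}, the contribution of all $B'$ is at
most $\Pi^{O(1)}2^{-\lambda/2}Z$. This is at most $\eps Z$ when $c_d$ is large
enough.

\emph{The resulting tour.} On each final link, wait for time $5d\,s(B')/\Pi$,
where $B'$ is the box whose cut contains the link. A block has as many links
as crossings on each cut. By (i), the expected waiting in epoch $e$ is
$O(\eps T_e)$. Apply Lemma~\ref{lem:blocks}(c) with marked visits on arcs, and
let $\pi$ list the customers in order of their first occurrence on an arc. If
the cut of $B$ separates two consecutive customers, the walk between them uses
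a link on the cut of $B$ or of an ancestor. The waiting thus pays for the
lengthening in $G^+$. The cost bound now follows from \eqref{eq:epochs}.

Consider a face in the cut of $B'$. It has $O(\lambda\eps^{-2})$ exits at
crossings that are light for $B'$, because the cut is good. The blocks that
are heavy for $B'$ contribute $O(\lambda\eps^{-1/2}\eps^{1-d})$ exits. Late
blocks and new crossings contribute $O(1)$ per block, hence $O(\eps^{-2})$.
Consecutive blocks meet inside a unit box, so the walk passes through an exit
of $B$ between any two runs in $B$. This bounds the number of runs by
$O(\lambda\eps^{-\kappa})$.
\end{proof}

\section{Rounding a phase}\label{sec:rounding}

Let phase $i$ have $L$ customers. Choose units in which $t_i=L$ and
$W_i=2^ML$. Move the root to the origin and round all coordinates to integers.
For every tour, this changes each arrival time and the length by $O(L)$, and
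hence the cost by $O(W_it_i)$.

Round all weights up to integers, raise the terminal weight to at least $L$,
and merge coincident customers. The total weight grows by $O(L)$. Increasing
weights makes no tour cheaper. The tour $\pi_i^*$ has length $O(2^ML)$, so its
cost grows by $O(2^ML^2)=O(W_it_i)$. After a translation we have a rounded
instance with $\Delta=O(2^ML)$, in which $\pi_i^*$ has length at most $\Delta$
and $WL=O(W_it_i)$.

\section{Computing the restricted routes}\label{sec:dp}

\subsection{Candidate cuts}

For each coordinate and each possible slot, draw a list of $O(\log\Delta)$
independent uniform elements. A list is drawn when it is first needed. A box
is \emph{reachable} if it arises from the outermost box by cuts taken from the
appropriate lists. In the deterministic algorithm, each list is the whole
slot.

Suppose that a reachable box contains a point $v$. Each of its interior
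bounding coordinates comes from a slot of some length $2^i$ within distance
$O(2^i)$ of the corresponding coordinate of $v$. With random lists there are
$O(\log^2\Delta)$ such values. Thus $O(L\log^{4d}\Delta)$ reachable boxes
contain a customer, and they can be generated from the top down. In the
deterministic case there are at most $\Delta^{2d}$ boxes, each with at most
$\Delta$ cuts.

\subsection{States and transitions}

The \emph{cells} of a box $B$ are the half-open dyadic cubes of side
$\gamma_B$, where $\gamma_B$ is the largest element of $2^{\mathbb Z}$ that is
at most $s(B)/\Pi$. A state describes a partition of the customers of $B$ into
at most $b$ ordered runs. For each run it records
\begin{enumerate}[itemsep=2pt]
\item the cells of its first and last customers,
\item whether these customers are the start and the end of the tour,
\item upper estimates of its length and its weight, each equal to zero or to a
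power of $1+1/\Pi$.
\end{enumerate}
The table value is an upper estimate of $\sum_vw_vC_v$, with $C_v$ measured
from the beginning of the run of $v$. Recording data for each piece of the
route goes back to~\cite{AK}. Rounding such data at each level is also used
in~\cite{vWZ,SD}.

A box without customers has only the empty state. A unit box has at most three
customers, counting the two ends, and its feasible states have value zero. For
any other box, try each listed cut, each pair of child states, and each
arrangement of their runs into at most $b$ sequences. Each sequence becomes
one run.

To estimate an edge between successive runs, take the distance between the
lower corners of the two recorded cells, add $2d\gamma_B$, and round up to a
multiple of $\gamma_B$. This overestimates the edge by at most
$5d\,s(B)/\Pi$. The value of the arrangement is the sum of the child values
plus, for each child run, its estimated weight times the estimated length that
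precedes it in its sequence. Sum the lengths and the weights in each sequence
and round them up. The new end cells are determined by the old ones, since
dyadic cubes are nested. Keep the least value for each state. At the outermost
box, return the best state that has one run, leading from the start to the
end.

\subsection{Correctness and running time}

\begin{theorem}\label{thm:local}
Let $\pi^*$ be a tour of length at most $\Delta$ in a rounded instance. With
probability at least $1/2$, the algorithm returns a tour of cost at most
$G(\pi^*)+O(\eps Z)$. It uses $L\,2^{O(\eps^{-\kappa}\log^2\Pi)}$ operations.
The deterministic version always succeeds, with $L^{2d+1}$ in place of $L$.
\end{theorem}
\begin{proof}
All estimates are upper bounds, so the returned tour costs at most its table
value. Conversely, let $\pi$ have at most $b$ runs in each box of a dissection
that uses listed cuts. Its runs define a valid sequence of transitions. Each
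length and weight is rounded at most $h+1$ times, so the least table value is
at most $(1+1/\Pi)^{2h+2}G^+(\pi)=(1+O(\eps))G^+(\pi)$.

Extend the random lists to infinite sequences, and let each box take the first
good cut in its sequence. No slot is used twice in the same coordinate along a
branch, since the chosen cut belongs to no slot of a descendant. Given the
cuts of its ancestors, each box therefore takes a uniform good cut, and
Lemma~\ref{lem:runs} applies. There are fewer than $\Delta^d$ cuts, and each
needs more than $j$ trials with probability at most $2^{-j}$. So lists of
length $O(\log\Delta)$ suffice with probability at least $3/4$. Markov's
inequality gives $Y=O(\eps Z)$ with probability at least $3/4$. In particular,
a suitable dissection exists, and the deterministic version considers it.

A run has $\Pi^{O(1)}$ descriptions, and $b\le\Pi^{O(1)}$. Each box and cut
thus takes $\Pi^{O(b)}=2^{O(\eps^{-\kappa}\log^2\Pi)}$ operations. Multiply
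this by the numbers of boxes and cuts.
\end{proof}

\section{The complete scheme}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the numbers $D_v$. For each partition index, round every nonempty
phase, apply Theorem~\ref{thm:local}, and concatenate the tours. In the
randomized version, repeat each call $O(\log n)$ times and keep the least
table value. Return the cheapest route, comparing costs with relative accuracy
$\eps$. For the index of Lemma~\ref{lem:phases}, all phases succeed with
probability at least $2/3$. By Section~\ref{sec:rounding}, the route for this
index then costs at most
\[
 \sum_i\bigl((1+O(\eps))G(\pi_i^*)+O(W_it_i)\bigr)\le(1+O(\eps))\OPT .
\]

The phase sizes of each partition sum to $n$, and
$\Pi=O(\eps^{-2}\log(n+2))$. If $\log n\le\eps^{-2\kappa}$, then
$\log\Pi=O(\log(1/\eps))$. Otherwise
$\eps^{-\kappa}\log^2\Pi=O(\sqrt{\log n}\,(\log\log n)^2)$. In both cases
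\[
 2^{O(\eps^{-\kappa}\log^2\Pi)}
 \le2^{O(\eps^{-\kappa}\log^2(1/\eps))}\,n^{o(1)} .
\]
Dividing $\eps$ by a constant completes the proof.
\end{proof}

\section{Nonexistence of a faster scheme}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Notation in this section is independent of
the algorithm. The construction has about $\eps^{-(d-1)}$ parallel lanes, as
one would expect for TSP. Each lane carries about $\eps^{-1/2}$ classes of
customers with slightly different weights, and each class makes its own binary
choice in each lane.

We start from Dinur's quasi-linear PCP theorem~\cite{Dinur}, followed by the
reduction to bounded occurrences of~\cite{PY}. Together they map a 3-CNF
formula, with a polylogarithmic increase in size, to one that has boundedly
many occurrences of each variable. Satisfiable formulas remain satisfiable.
For the others, every assignment violates a constant fraction of the new
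clauses. Replace each variable by a cycle of implications, so that each
literal occurs at most twice. From now on the formula has $N$ clauses, with
$N$ large, and it is satisfiable or every assignment violates at least
$\eta N$ clauses. Here $\eta>0$ is a constant. Choose $m=2^\mu$ with
$6N\le m^{2d-1}=O(N)$.

\subsection{Switches and targets}

Let $Q=\Theta(\mu)$, and let $\Gamma$ be a large integer specified later. The
\emph{sites} are the vectors $x\in\{0,\dots,Qm^2-1\}^d$. We draw $x$ at
$\Gamma x$ and call $\Gamma x+e_1$ its \emph{twin}. A \emph{lane} is an
axis-parallel line of sites. It consists of $m$ \emph{sectors} of $Qm$
consecutive sites, numbered in order by strings of $\mu$ bits.

A \emph{layer} has a direction and a distinguished bit position. On each lane
of that direction, it has one \emph{switch} for each pair of sectors whose
numbers differ only in that bit. A switch has two \emph{ports}, at distinct
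sites in the union of its sectors. In direction $1$, a port may be moved to
the twin of its site. The \emph{connector} of a port $p$ is $p+[-2,2]e'$,
where $e'=e_2$ in direction $1$ and $e'=e_1$ in the other directions. Certain
sites and twins are \emph{targets}. A port \emph{covers} the targets on its
connector.

\begin{lemma}\label{lem:switches}
In polynomial time we can construct $O(\mu)$ layers and a set of targets, each
of which is a port, with the following property. If the formula is
satisfiable, some choice of one port per switch covers all targets. Otherwise
every choice misses at least $\eta N$ targets.
\end{lemma}
\begin{proof}
An \emph{address} is a vector $\alpha\in\{0,\dots,m^2-1\}^d$. Write
$\alpha_k=mh_k+l_k$ with $0\le l_k<m$. Under bitwise addition, the addresses
with $l_1\oplus\dots\oplus l_d=0$ form an $\mathbb F_2$-space $\Sigma$ of size
$m^{2d-1}$. It has a basis in which each vector consists of one bit of some
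$h_k$, or of the same bit in $l_1$ and in one other $l_k$. Give the literals
distinct addresses in $\Sigma$, so that complementary literals differ only in
the last bit of $h_2$. Give the clauses distinct addresses in $\Sigma$ too. A
literal with address $\alpha$ has the site $Q\alpha$, and a clause with
address $\alpha$ has the site $Q\alpha+\mathbf1$.

Divide the occurrences of literals into six groups, by their number among the
occurrences of the literal and by their position in the clause. Each group
defines a partial injection $\Sigma\to\Sigma$ from literals to clauses. By the
theorem of Bene\v{s}~\cite{Benes}, every permutation of $\mathbb F_2^q$ is a
product of $2q-1$ efficiently computable permutations, each of which changes
only one prescribed coordinate. So each occurrence has a sequence of addresses
$\alpha^0,\alpha^1,\dots$ from its literal to its clause. Within a group, the
addresses at time $t$ are distinct, and $\alpha^{t+1}\oplus\alpha^t$ is $0$ or
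a common basis vector $v_t$.

Let the occurrence visit the sites $Q\alpha^t+o_t\mathbf1$. The first offset
$o_t$ is $0$ and the last is $1$. The others lie in $\{3,\dots,Q-1\}$ and are
distinct over all groups and times. Move from each of these sites to the next
in $d$ \emph{steps}, changing coordinates $1,\dots,d$ in turn.

These paths meet only at their ends. Indeed, the residues modulo $Q$ of an
interior vertex determine its group, the time $t$, and the number $k<d$ of
coordinates already changed. Let $v'$ be the part of $v_t$ in the first $k$
coordinates. The quotient of the vertex by $Q$ is $\alpha^t$ if $v'=0$, and it
is $\alpha^{t+1}$ if $v'=v_t$. Otherwise $v'\notin\Sigma$, and the quotient is
$\alpha^t$ or $\alpha^t\oplus v'$ according to whether it lies in $\Sigma$. In
each case it identifies the occurrence.

Start the path of the second occurrence of each literal at the twin instead.
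The targets are all path vertices. Make each step a switch whose ports are its
two ends. Consider the steps with a given group, time, direction and value of
$\alpha^{t+1}\oplus\alpha^t$. Their starting addresses lie in one coset of
$\Sigma$, so at most one of them starts in each sector of a lane. They change
at most one common bit of the sector number. They therefore fit into two
layers. One further layer, in direction $2$, has a switch for each variable,
with ports at the sites of its two literals. Put the ports of all unused
switches at sites whose coordinate along the lane is $2$ modulo $Q$. They
cover nothing.

A port of a step covers only itself. A port of a variable covers the starting
points of the paths of its literal, and we read its choice as making that
literal true. For a satisfied clause, choose the forward ports along the path
of one true literal and the backward ports along its other paths. This covers
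all their vertices. The paths of a violated clause form a tree with more
vertices than steps, and no other chosen port covers these vertices. So one of
them is missed.
\end{proof}

\subsection{The latency instance}

Let $P=(Qm^2)^{d-1}$ be the number of lanes of a layer, and let
$S=N\mu^{O(1)}$ be the total number of switches. Set
\[
 \Lambda=\mu\lceil S/N\rceil,\qquad \tau=\Lambda^{-7},\qquad g=\Lambda^8,
 \qquad \Gamma=4\mu g,\qquad \ell=\Gamma Qm^2 .
\]
Then $S/\Lambda=o(N)$ and $\mu\ell=m^2\mu^{O(1)}=o(N)$. Extend each sector by
$\Gamma/2$ at both ends, so that a lane has length $\ell$.

\paragraph{The drawing of a layer.}
For each lane, work in the plane spanned by the lane and $e'$. Call the
displacement from the lane along $e'$ the \emph{height}. Draw the following.
\begin{enumerate}[itemsep=2pt]
\item A \emph{rail} along the whole lane at height $\Gamma/4$. The first lane
of each plane also gets a rail at height $-3\Gamma/4$.
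\item A complete binary tree. The node of a string of $j\le\mu$ bits lies at
height $-\Gamma/2+jg$, below the middle of the sectors whose numbers begin
with that string. The edge to a child runs parallel to the lane for distance
$\ell/2^{j+2}$ and then rises by $g$. Join the top-level node straight down to
the rail at height $-3\Gamma/4$.
\item Two \emph{spikes} for each port, on the line of its connector. The upper
spike runs from height $2$ to the rail. The lower spike runs from height $-2$
to $-\Gamma/4$, where a segment joins it to the leaf of its sector.
\end{enumerate}
For $d\ge3$, order the planes so that consecutive ones are at distance
$\Gamma$. Join consecutive planes by a segment between the initial points of
their last rails and of their first rails, alternately. The connectors are not
drawn.

The drawing has $P+1$ components, each a tree. They form a chain in which
consecutive components are separated by the connectors of one lane. Two points
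of the drawing at distance less than $g$ lie on one segment, on two touching
segments, or on the two spikes of one port. Only spikes come closer than
$\Gamma/4$ to a site. Drawings of different layers may intersect.

\paragraph{Classes.}
A layer has $m/2$ \emph{classes}, one for each of its pairs of sector numbers.
A class \emph{owns} all rails and all segments between planes. In each lane it
also owns the spikes of its switch and the paths from its lower spikes to the
rail below. It thus owns a subtree of length $\Theta(\ell)$ in each component.
Order the classes of a layer by the $\mu-1$ common bits of their sector
numbers, read with the \emph{first bit least significant}. Number all classes
$1,\dots,C$, layer by layer. Then $C=O(\mu m)$ and $S=PC$.

\paragraph{Customers.}
Let $\nu$ be a sufficiently large fixed power of $m$. We write $\iota$ for
errors of order $m^{O(1)}/\nu$. They remain $o(1)$ when summed over all
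switches. For each class and each segment that it owns, place a \emph{ladder}
along the segment: two adjacent rows of points of $\nu^{-1}\mathbb Z^d$.
Displace the ladders by $\iota$ so that parallel ladders are disjoint. A point
that lies in several ladders is kept in only one.

Give each ladder point the \emph{mass} $1/\nu$. Each class has mass
$\Theta(P\ell)$, and the total mass is $T=\Theta(S\ell)$. A ladder point of
class $c$ is a customer of weight $\rho_c/\nu$, where $\rho_c=2-c/C$. Each
target is a customer of weight $1$. Put the root at $-2\Gamma\mathbf1$, and add
one \emph{far} customer of weight $A=\Lambda T$ at distance $D=\Lambda A$ from
it along an axis. Every target is at distance at least $1/2$ from the other
customers.

\subsection{The cost of a route}

Give the $j$th ladder point of a route the \emph{rank} $j/\nu$. If the classes
were served in increasing order, class $c$ would occupy an interval $I_c$ of
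ranks. Put $\rho(u)=\rho_c$ for $u\in I_c$, and fix $t_c\in I_c$. A point of
class $c$ and rank $t$ has the \emph{penalty}
\[
 \frac1\nu\int_{t_c}^t\bigl(\rho_c-\rho(u)\bigr)\,du\ \ge0 .
\]
The set of ranks is the same for all routes. So the weighted sum of the ranks
equals the sum of the penalties plus a constant $F_1$, its value in increasing
order. Put $F_0=F_1+A(T+D)$.

We charge the part of the route before the move to the far customer as
follows. The last $1/\nu$ of each move to a ladder point is charged the
penalty of that point divided by $A$. All other length is \emph{waste} and is
charged at rate $1$. Let $\chi$ be the total charge, plus the mass of the
ladder points and the number of targets that are served after the far
customer. Then
\begin{equation}\label{eq:charge}
 F\ge F_0+A\bigl(\chi-O(\ell)\bigr).
\end{equation}
Indeed, if mass $y$ is postponed, the far customer waits at least
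$T-y+D-O(\ell)$ plus the waste. Every ladder point waits at least its rank.
Each postponed customer waits at least an additional $D\ge2A$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\OPT\le F_0+A(4S+o(N))$.
\end{lemma}
\begin{proof}
The points of one class in one component can be served with waste $\iota$,
starting and ending at any two points of its subtree. To do so, zigzag through
the ladders along the path between these points, and traverse every other
ladder out along one row and back along the other.

Serve the classes in increasing order. Each class passes along its chain of
components through the connectors chosen in Lemma~\ref{lem:switches}, and
serves the targets on them. Consecutive classes of a layer traverse the chain
in opposite directions and meet on a rail. There are no penalties, and the
waste is $4S+O(\mu\ell)$. Each unit of waste delays weight at most
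$A(1+O(1/\Lambda))$. Apart from waste, the targets cost
$O(ST)=O(AS/\Lambda)$.
\end{proof}

Now consider a route with $\chi=O(S)$. Call a class \emph{inner} if its number
differs by at least $m/\Lambda$ from those of all classes in other layers. The
\emph{core} of an inner class $c$ is the part of the route whose ranks lie in
$I_c$, without the first and the last $1/\Lambda$ fraction of that interval.
Since $S=o(P\ell/\Lambda)$, all cores precede the far customer.

In the core of $c$, the last $1/\nu$ of a move to a point of class $c'$ is
charged at rate $\Omega((c-c')^2/(\Lambda C)^2)$. This follows from the
definition of the penalty, since all intervals have length $\Theta(T/C)$. In
particular, the rate is at least
\begin{equation}\label{eq:rates}
 \tau(c-c')^2/m^2\ \text{ for every }c',
 \qquad \tau\ \text{ for }c'\text{ in another layer}.
\end{equation}
A \emph{transition} is a part of this core between two successive points of
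class $c$, such that the second lies in a component where the core has not yet
served a point of class $c$.

\begin{lemma}\label{lem:transition}
Every transition has charge at least $4-\iota$. If its charge is at most
$4.1$, then it joins consecutive components, and one port of the switch of $c$
between them covers all targets that it serves.
\end{lemma}
\begin{proof}
Assume that the charge is at most $5$, and list the ladder points of the layer
of $c$ that the transition visits. By \eqref{eq:rates}, the length outside the
last $1/\nu$ of the moves to these points is at most $5/\tau=o(g)$. Successive
listed points therefore lie along one segment, along touching segments, or
along the two spikes of a port. In the last case, call the part between them a
\emph{jump}. At least one jump occurs.

A jump stays within $O(1/\tau)$ of its port. The only ladders there follow
spikes of the same site or its twin. Each of these spikes either has constant
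height or avoids the heights in $(-2,2)$. So the waste of the jump covers all
but $\iota$ of these heights, and it has length at least $4-\iota$. It follows
that there is exactly one jump.

Each of these spikes, and each nearby target, lies on the line of the
connector or at distance at least $1$ from it. If the jump serves a target off
the connector, its waste must also cover all but $\iota$ of the distances in
$(0,1)$ from this line. The waste is then at least $\sqrt{17}-\iota>4.1$. A
target served outside the jump adds waste at least $1/2$.

It remains to show that $c$ owns the lower spike of the jump. Suppose not. To
travel between this spike and a point of class $c$ in the same component, the
transition must follow a tree edge that $c$ does not own, whose parent node
$c$ does own. Let that node have depth $j$. Every class $c'$ on the edge
agrees with $c$ in at least its $j-1$ lowest bits within the layer, so
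$|c-c'|\ge2^{j-1}$. The edge has length at least $\ell/2^{j+2}$, which is much
larger than $1/\tau$. By \eqref{eq:rates}, following it is charged
\[
 \Omega\bigl(2^{-j}\ell\cdot\tau4^j/m^2\bigr)=\Omega(\tau\Gamma)>5,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that some route has $\chi\le4S+\eta N/100$. All but an $O(1/\Lambda)$
fraction of the classes are inner. By \eqref{eq:rates}, the total mass served
in the core of a different class is $O(Sm^2/\tau)=O(S\ell/\Lambda)$. Hence the
inner classes have total mass $O(S\ell/\Lambda)$ outside their own cores. A
class has mass $\Omega(\ell)$ in every component, so the cores miss only
$O(S/\Lambda)$ pairs of a class and a component. Thus there are at least
$S-o(N)$ transitions.

For each transition of charge at most $4.1$, choose the port given by
Lemma~\ref{lem:transition}. No switch is used twice, since each transition
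enters a new component. Choose the other ports arbitrarily. An uncovered
target is postponed, served outside the transitions, or served in a transition
of charge $y>4.1$. In the first two cases it adds at least $1/2$ to $\chi$. In
the third case the transition serves at most $2y\le82(y-4)$ targets. The
number of uncovered targets is therefore at most
\[
 82\bigl(\chi-4S+o(N)\bigr)<\eta N .
\]
By Lemma~\ref{lem:switches}, the formula is satisfiable.

By \eqref{eq:charge} and Lemma~\ref{lem:yes}, the optima in the two cases are
thus separated by a known gap of $\Omega(AN)$. Since
$F_0+4AS=O(AD)=O(A\Lambda^2S\ell)$, it suffices to take
\[
 1/\eps=O(\Lambda^2S\ell/N)=m^2\mu^{O(1)} .
\]
Then $\eps^{-(d-1/2)}=m^{2d-1}\mu^{O(1)}=N\log^{O(1)}N$. Finally, multiply the
coordinates by $\nu$ and the weights by $C\nu$. They become polynomially
bounded integers, so each customer can be replaced by copies of unit weight.
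\end{proof}

\end{document}
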